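\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\size}{\|I\|}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rk}{\mathrm{rk}}

\title{Tight Approximability of 2-Dimensional Knapsack:\\ Packing Arbitrary Rectilinear Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \textsc{2-Dimensional Knapsack} problem (2DK) asks for a most profitable selection among $n$ given items that fits into a square without overlaps. For rectangular items, constant-factor approximations are known. We determine the polynomial-time approximability when the items are arbitrary simple rectilinear polygons. For every $\eps>0$ we give an $n^{\eps}$-approximation algorithm, with or without rotations by 90 degrees. It runs in polynomial time even though the coordinates are given in binary. We also prove that no ratio $n^{o(1)}$ can be achieved in polynomial time, assuming the Exponential Time Hypothesis or, for computable ratios, only $\mathsf{FPT}\neq\mathsf{W[1]}$. The same threshold holds for bin packing and strip packing. The lower bound needs only monotone polygons, and it survives arbitrary rotations and resource augmentation. It even applies to a variant of the problem that has a quasi-polynomial time approximation scheme.
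\end{abstract}

\section{Introduction}

The \textsc{2-Dimensional Knapsack} problem (2DK) is one of the basic problems of geometric packing. We study it for non-convex items. The input is a set $I$ of $n$ items and a knapsack $K=[0,N]\times[0,N]$ with $N\in\mathbb{N}$. Each item $i$ is a simple rectilinear polygon with integral vertices and has a profit $p(i)\in\mathbb{N}$. We must choose a subset of the items and translate them into $K$ so that their interiors are disjoint, maximizing the total profit. In the case \emph{with rotations}, items may also be turned by multiples of 90 degrees. In the \emph{cardinality} case every profit equals $1$. Numbers are encoded in binary, and $\size$ denotes the length of the input.

The problem models cutting parts from metal, wood, or fabric, where it is known as \emph{nesting}, and placing modules on a chip. In these applications the parts are often not rectangles, and much material is saved by putting one part into the cavities of another. Knapsack packing of polygons was also the subject of the CG:SHOP Challenge 2024~\cite{SHOP}.

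Algorithms for rectangles guess a partition of $K$ into a few regions and fill each region in a structured way. G\'alvez, Grandoni, Khan, Ram\'irez-Romero, and Wiese~\cite{GGKRW21} use regions shaped like L's, U's, and spirals, and obtain a $(4/3+\eps)$-approximation in time $(nN)^{O_\eps(1)}$. If the \emph{items} have such shapes, two things go wrong. First, area says little about how many items fit, since thin items can obstruct each other completely. Second, the position of an item may be forced by a long chain of interlocking items. The number of positions to be guessed is then exponential in $\size$.

This leaves a wide range of possibilities. We know of no earlier polynomial-time $n^{1-\Omega(1)}$-approximation for rectilinear polygons, and of no published hardness result that excludes a constant ratio. In this paper we close this gap.

\subsection{Our contribution}

We present a deterministic $n^{\eps}$-approximation algorithm with running time $\size^{O_\eps(1)}$ for weighted 2DK with rectilinear polygons (Theorem~\ref{thm:alg}). We complement it by showing that no polynomial-time algorithm has ratio $n^{o(1)}$ (Theorems~\ref{thm:w1} and~\ref{thm:eth}). Both results carry over to \textsc{Bin Packing} and \textsc{Strip Packing}, see Table~\ref{tab:results}. Under the Exponential Time Hypothesis (ETH) the exponent of the running time must grow almost linearly in $1/\eps$, and any constant ratio requires quasi-polynomial time.

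\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Known} & \multicolumn{2}{c|}{This paper}\\
\cline{2-5}
Problem & Ratio & Excluded & Ratio & Excluded\\
\hline
2DK & $O(n)$ & EPTAS \cite{GKW19} & $n^{\eps}$ & $n^{o(1)}$\\
\hline
\textsc{Bin Packing} & $O(n)$ & $2-\eps$ \cite{LTWYC90} & $O(n^{\eps})$ & $n^{o(1)}$\\
\hline
\textsc{Strip Packing} & $O(n)$ & $3/2-\eps$ & $O(n^{\eps})$ & $n^{o(1)}$\\
\hline
\end{tabular}
\caption{\label{tab:results}Polynomial-time approximability for rectilinear polygons. The known ratios are trivial, and the known lower bounds come from rectangles.}
\end{table}

Our algorithm is a dynamic program over regions that are bounded by $O_\eps(1)$ items, called walls. We cannot guess where the walls are. Instead, a subproblem specifies a whole polytope of wall positions, and its solution must fit for all of them. The key step shows that polynomially many polytopes suffice. We consider the chains of almost touching items that limit how far one wall can move relative to another. Short chains can be guessed. All long chains can be broken at once by deleting a small fraction of the items. The room gained in this way is enough to round the positions of the walls.

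For the lower bound, $k$ comb-shaped items are arranged in a cycle. They fit together only if an instance of $k$-\textsc{Sum} has a solution. We then replace each item by a bundle of $k$ thinner items that form the same cycle at a finer scale, and repeat this $L$ times. This amplifies the gap to $(k/(k-1))^L$. A usual product construction would raise the size of the $k$-\textsc{Sum} instance to the power $L$. Here the choices of all levels are stored in the \emph{digits of a translation vector}, so only $k^L$ items are needed.

This construction has a further consequence. For rectangles, the quasi-polynomial time approximation scheme (QPTAS) of~\cite{AW15} has been taken as evidence for a PTAS. For polygons such an inference is false under ETH. With unlimited copies of each item and quasi-polynomially bounded $N$, there is a QPTAS but no $n^{o(1)}$-approximation in polynomial time (Corollary~\ref{cor:qptas}).

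Our results do not improve the ratios for rectangles. The algorithm uses that all edges are axis-parallel, and the lower bound uses that $N$ is superpolynomial. We leave open whether these two restrictions can be removed.

\subsection{Related Work}

For rectangles, the first polynomial-time ratio below $2$ was $17/9+\eps$~\cite{GGHIKW17}. Kar, Khan, and Wiese~\cite{KKW26} improved it to $13/7+\eps$ and gave a PTAS for the cardinality case with rotations. Running time lower bounds based on \textsc{Subset Sum} and $k$-\textsc{Sum} appear in~\cite{GKW19,KKW26}. They concern ratios that tend to $1$. Merino and Wiese~\cite{MW20} study 2DK for convex polygons that may be rotated freely.

In \textsc{Bin Packing} all items must be packed into as few copies of $K$ as possible. In \textsc{Strip Packing} they must be packed into a rectangle of width $N$ and minimum height. In \textsc{Minimum-Area Container} one minimizes the area of their convex hull. The last problem has a constant-factor approximation for convex polygons~\cite{ABK17}. The work closest to ours is by Abrahamsen et al.~\cite{Stars26}. They give $O(\log n)$-approximations for these three problems for star-shaped polygons, assuming small diameters in the first two. They also prove that \textsc{Minimum-Area Container} is APX-hard, using spikes that fit into slits. Our lower bound shows that their algorithms cannot be extended to monotone polygons. Bin packing of restricted classes of non-convex items is studied in~\cite{SDM26}, and online packing of rectilinear polygons in~\cite{GHK26}.

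In \textsc{Independent Set of Polygons} the positions are part of the input. Fox and Pach~\cite{FP11} give an $n^\eps$-approximation for curves with few pairwise crossings. Adamaszek, Har-Peled, and Wiese~\cite{AHW19} give a QPTAS based on sampling and planar separators. Section~\ref{sec:partition} follows their scheme, with a decomposition that depends only on the order of the coordinates.

We borrow three other ideas. The linear program in Section~\ref{sec:once} follows the method of Bamas, Li, and Rohwedder~\cite{BLR25} for rounding over dynamic programs, which is related to height reduction for \textsc{Directed Steiner Tree}~\cite{CCC99}. Encoding sums by translating combs is familiar from polygon containment~\cite{BH01,KN22}. Amplifying a gap by substituting an instance into itself is classical~\cite{GJ79}, and a recursion of this kind was used for planar routing in~\cite{CKN17}.

\section{Preliminaries}\label{sec:prelim}

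Sections~\ref{sec:prelim}--\ref{sec:once} describe the algorithm, and Section~\ref{sec:hard}, which is independent of them, proves the lower bound. In the algorithm $K$ may be any rectangle with integral side lengths at most $N$. We treat the cardinality case first and add profits at the end.

Rounding all variables down preserves every inequality $x_v-x_u\le b$ with $b\in\mathbb{Z}$. Each item is a union of unit squares, and two unit squares have disjoint interiors exactly if their corners differ by at least $1$ in some coordinate. Hence there is an optimal solution $\opt$ in which all positions are integral.

\paragraph{Shapes.}
For each item and each allowed rotation, take the polygon with the lower left corner of its bounding box at the origin. Number all edges of all these polygons $1,\dots,M$, and move edge $j$ inwards by $j/(3M)$. We call the resulting closed simple polygons \emph{shapes}. A shape lies in the interior of its item and contains the centers of all unit squares of the item. So at integral positions, items form a feasible packing exactly if their shapes are pairwise disjoint and lie in the interior of $K$. We regard $K$ as one more shape, whose position is always $(0,0)$.

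The \emph{coordinate} of a vertical (horizontal) edge is its $x$-coordinate ($y$-coordinate). If $\xi,\xi'$ are the coordinates of parallel edges of two different shapes, then $\xi-\xi'\notin\mathbb{Z}$. Let $\B$ consist of $N$ and all numbers $\lfloor\xi-\xi'\rfloor$. We identify $\opt$ with a set of shapes $u$ at positions $(x^*_u,y^*_u)$. No two of their parallel edges are collinear.

\paragraph{Types.}
Let $W$ be a set of shapes with $K\in W$. A \emph{type} of $W$ is a system of constraints
\[
x_v-x_u\le b^x_{uv},\qquad y_v-y_u\le b^y_{uv}\qquad(u,v\in W,\ u\neq v)
\]
with bounds in $\B$ and $x_K=y_K=0$ that has the following two properties.
\begin{itemize}
\item The interval $[-b^x_{vu},b^x_{uv}]$ contains no difference $\xi-\xi'$, where $\xi$ and $\xi'$ are the coordinates of vertical edges of $u$ and $v$, respectively. The same holds for $y$ and horizontal edges.
\item There is a real solution in which the shapes of $W\setminus\{K\}$ are pairwise disjoint and lie in the interior of $K$.
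\end{itemize}
By the first property, the coordinates of the edges appear in the same order in all solutions. Hence any solution is mapped to any other by a homeomorphism $(x,y)\mapsto(\alpha(x),\beta(y))$ with increasing $\alpha$ and $\beta$. The restriction of a type to a subset that contains $K$ is again a type.

The optimal solution defines a type of $\opt\cup\{K\}$. Let $b^x_{uv}$ be the minimum of $N$ and of all $\lfloor\xi-\xi'\rfloor$ with $\xi,\xi'$ as above and $\xi-\xi'>x^*_v-x^*_u$, and define $b^y_{uv}$ in the same way. We call it the \emph{optimal type}.

\section{Partition into cells}\label{sec:partition}

Let $W$ be placed according to a solution of one of its types. We call its elements \emph{walls}. The \emph{free space} is the interior of $K$ minus the other walls. A \emph{fence} is obtained by extending a vertical edge of a wall through the free space, from one of its endpoints up to the first point on the boundary of a wall. A \emph{cell} is a triple $(W,F,R)$, where $F$ is a set of fences and the \emph{region} $R$ is a connected component of the free space minus these fences. Its \emph{complexity} is $|W|+|F|$. By the homeomorphisms above, a cell that is given for one solution of a type is defined for all its solutions.

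We show that a cell of constant complexity can be split into cells of the same complexity while few shapes are lost. In this section all shapes belong to $\opt\cup\{K\}$ and are at their optimal positions.

\begin{lem}\label{lem:split}
For each $\gamma>0$ there are constants $r$ and $n_0$ with the following property. Let $(W,F,R)$ be a cell of complexity at most $r$, and let $J$ be a set of at least $n_0$ shapes inside $R$. Then there are a set $S\subseteq J$ with $|S|\le r$, at most $r$ cells $(W_i,F_i,R_i)$ of complexity at most $r$, and sets $J_i\subseteq J\setminus S$ such that
\begin{itemize}
\item $W_i\subseteq W\cup S$, and the regions $R_i$ are pairwise disjoint subsets of $R$,
\item the shapes of $J_i$ lie inside $R_i$, and $|J_i|\le|J|/2$,
\item $\sum_i|J_i|\ge(1-\gamma)|J|$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{The sample.} Each vertical segment defines the set of shapes of $J$ that it meets. This set system has VC-dimension at most $4$. Indeed, if five shapes were shattered, then any two of them would be joined by a vertical segment whose relative interior avoids all five. These ten segments have disjoint relative interiors, so contracting the shapes would give a plane drawing of $K_5$. Next, fix one point in each shape. Axis-parallel rectangles define a set system of VC-dimension at most $4$ on these points. We apply Theorem~\ref{thm:net} to both systems. This gives $S\subseteq J$ with $|S|\le r$ and a value $\eta=O(\log r/r)$ such that a vertical segment avoiding $S$ meets at most $\eta|J|$ shapes of $J$, and a rectangle avoiding $S$ contains at most $\eta|J|$ of them.

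\emph{The separator.} Draw all fences of $W\cup S$. They include $F$, since the shapes of $S$ lie in $R$. They divide the free space into open rectangles, which we call \emph{boxes}. As no two vertical edges are collinear, each fence borders two boxes and each box borders at most four fences. Let $G$ be the graph that has the boxes as vertices and the fences as edges.

Contract each shape of $(W\cup S)\setminus\{K\}$, as well as the outside of $K$, to a point. The fences then form a connected plane multigraph whose dual is $G$. So $G$ has at most $2r$ faces. Repeatedly delete its vertices of degree one and suppress those of degree two. By Euler's formula only $O(r)$ vertices remain. Hence $G$ has treewidth $O(\sqrt r)$ by Theorem~\ref{thm:tw}. Let $G_R$ be the subgraph formed by the boxes in $R$ and the fences between them that are not in $F$. It is connected, because $R$ minus the shapes of $S$ is connected.

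For each shape in $W\cup S$ we put a \emph{mark} on one adjacent box, and for each fence in $F$ we put a mark on both adjacent boxes. This gives at most $3r$ marks. We also assign each shape in $J\setminus S$ to one box that it meets. Applying Theorem~\ref{thm:tw} twice, we find a set $X$ of $O(\sqrt r)$ boxes such that each component of $G_R-X$ has at most $r/8$ marks and at most $|J|/2$ assigned shapes. For large $r$ there are at most $\max\{1,4|X|\}\le r$ components.

\emph{The cells.} For the $i$-th component, let $R_i$ be the union of its boxes and of the relative interiors of its fences. Let $F_i$ consist of the other fences that border its boxes. Let $W_i$ consist of $K$ and the shapes of $W\cup S$ that touch $R_i$. The set $R_i$ is open and connected, and its boundary is covered by $F_i$ and the boundaries of the shapes in $W_i$. Hence $(W_i,F_i,R_i)$ is a cell.

Each fence in $F_i$ belongs to $F$ or borders a box in $X$, so $|F_i|\le r/8+4|X|$. At most $2|F_i|$ walls contain an endpoint of a fence in $F_i$. Consider any other wall in $W_i\setminus\{K\}$ and walk around it. We never cross a fence of $F_i$, so all boxes adjacent to this wall belong to the component, including the marked one. Therefore $|W_i|\le 1+2|F_i|+r/8$. The complexity is at most $1+r/2+12|X|$, which is at most $r$ for large $r$.

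\emph{The loss.} Let $J_i$ be the set of shapes of $J\setminus S$ inside $R_i$. Then $|J_i|\le|J|/2$. A shape of $J\setminus S$ that is in no $J_i$ lies in a box of $X$ or meets one of its fences. So we lose at most $r+5\eta|X||J|$ shapes. Since $\eta|X|=O(\log r/\sqrt r)$, this is at most $\gamma|J|$ if $r$ is large and $n_0\ge2r/\gamma$.
\end{proof}

\section{Dynamic programming with movable walls}\label{sec:dp}

Fix $0<\gamma\le1/4$ and take $r,n_0$ from Lemma~\ref{lem:split}. Let
\[
T:=\lceil2r^2/\gamma\rceil,\qquad\theta:=1/(2T),\qquad D:=\lceil\log_2n\rceil .
\]
Let $\C$ be the set of all numbers $\lambda-\mu\cdot2^e$, where $\lambda$ is a sum of at most $T$ elements of $\B$, and $\mu,e$ are integers with $0\le\mu\le2\theta^{-D-1}$ and $\theta^{D+1}/2\le2^e\le2N$. Since $\theta^{-D}=n^{O_\gamma(1)}$, we have $|\C|\le\size^{O_\gamma(1)}$.

\paragraph{Subproblems.}
A \emph{state} consists of a set of walls $W$, a type of $W$, a cell $(W,F,R)$ of complexity at most $r$, and additional \emph{fine constraints}
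\[
x_v-x_u\le c^x_{uv},\qquad y_v-y_u\le c^y_{uv}\qquad(u,v\in W,\ u\ne v)
\]
with bounds in $\C$. It stands for the task of finding shapes that fit into $R$ for \emph{every} placement of the walls that satisfies the type and the fine constraints. The walls only delimit $R$ and are not packed. The \emph{initial state} has $W=\{K\}$, and its region is the interior of $K$.

\paragraph{Transitions.}
A \emph{transition} of a state is given by a set $W^+\supseteq W$ of at most $2r$ shapes and a type of $W^+$ that restricts to the type of the state. There are two kinds.
\begin{itemize}
\item A \emph{packing} transition has $W^+=W\mathbin{\dot\cup}\{u\}$, where $u$ lies inside $R$. It packs $u$ and has no children.
\item A \emph{splitting} transition has at most $r$ states as children. Their walls lie in $W^+$, their types are restrictions of the type of $W^+$, and their regions are pairwise disjoint subsets of $R$.
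\end{itemize}
These geometric conditions hold for one solution of the type of $W^+$ exactly if they hold for all of them. For both kinds we require in addition:
\begin{itemize}
\item[(E)] Every real solution of the type and the fine constraints of the state extends to a real solution of the type of $W^+$ that satisfies the fine constraints of all children.
\end{itemize}
There are $\size^{O_\gamma(1)}$ states and transitions. We can list them in polynomial time, testing (E) by Theorem~\ref{thm:diff}. A \emph{derivation} is a tree of depth at most $D$ that starts with the initial state and applies one transition at each node.

\begin{lem}\label{lem:sound}
Given a derivation, we can compute in polynomial time a feasible packing of all items that have a shape packed by the derivation.
\end{lem}

\begin{proof}
At each node introduce new position variables for $W^+\setminus W$, and let the children inherit the variables of their walls. By (E) we can assign real values to these variables from the root downwards, so that all types are satisfied. The types have integral bounds. Hence their union has an integral solution, which we find by a shortest path computation. In this solution the regions of the children of each node are disjoint subsets of the region of the node. So the packed shapes are pairwise disjoint and lie in the interior of $K$. If an item is packed several times, we keep one copy.
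\end{proof}

\paragraph{Breaking long chains.}
It remains to show that some derivation packs many different items. We describe the argument for the $x$-coordinates. The $y$-coordinates are treated in the same way.

View a constraint $x_v-x_u\le b$ as an arc from $u$ to $v$ of \emph{length} $b$ and \emph{slack} $b-(x^*_v-x^*_u)$. The slack of a walk from $u$ to $v$ is the sum of the slacks of its arcs, which equals its length minus $x^*_v-x^*_u$. The arcs of the optimal type have integral slacks in $[0,2N]$. For $J\subseteq\opt$, a \emph{$J$-walk} is a walk along these arcs whose inner vertices lie in $J$. For distinct $u,v\notin J$, let $h_J(u,v)$ be the minimum slack of a $J$-walk from $u$ to $v$ with at most $T$ arcs.

\begin{lem}\label{lem:chains}
We can delete at most $|J|/T$ shapes from $J$ such that, for the remaining set $J'$, every $J'$-walk from $u$ to $v$ has slack at least $h_J(u,v)/T$.
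\end{lem}

\begin{proof}
Call an arc \emph{tight} if its slack is less than $h_J(u,v)/T$, and call a walk tight if all its arcs are. By the definition of $h_J(u,v)$, every tight $J$-walk from $u$ to $v$ has more than $T$ arcs. For $j=1,\dots,T$, let layer $j$ consist of the shapes of $J$ for which the minimum number of arcs of a tight $J$-walk from $u$ is exactly $j$. Along a tight walk this number increases by at most one per arc. So every tight $J$-walk from $u$ to $v$ visits all layers. We delete the smallest layer. Each remaining walk contains an arc that is not tight.
\end{proof}

The next lemma shows that a polynomially small fraction of this slack suffices to round $x^*_v-x^*_u$ up to a number in $\C$.

\begin{lem}\label{lem:round}
Let $h=h_J(u,v)$ and $1\le j\le D+1$. There is $c\in\C$ such that the constraint $x_v-x_u\le c$ has slack in $[\theta^jh,\,2\theta^jh]$.
\end{lem}

\begin{proof}
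Let $\lambda$ be the length of a walk that attains $h$. Then $\lambda$ is a sum of at most $T$ elements of $\B$, and $\lambda=x^*_v-x^*_u+h$. If $h=0$, take $c=\lambda$. Otherwise $1\le h\le2N$, and we choose $e$ with $2^e\le\theta^jh<2^{e+1}$. The interval $[h-2\theta^jh,\,h-\theta^jh]$ contains a multiple $\mu\cdot2^e$, where $0\le\mu\le h/2^e<2\theta^{-j}$. Take $c=\lambda-\mu\cdot2^e$.
\end{proof}

\begin{lem}\label{lem:complete}
There is a derivation that packs $\Omega_\gamma(n^{-4\gamma})\cdot|\opt|$ shapes, all of which belong to different items.
\end{lem}

\begin{proof}
We construct a tree from the root downwards. Each node has a cell $(W,F,R)$ and a nonempty set $J\subseteq\opt$ of shapes inside $R$. The root has the initial cell and $J=\opt$. All types are restrictions of the optimal type. At a node of depth $d$ we choose the fine constraints by Lemma~\ref{lem:round} with $j=D-d+1$.

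If $|J|<2n_0$, the node packs one shape of $J$. Otherwise we apply Lemma~\ref{lem:chains} to $J$ for both axes and all ordered pairs of walls, and delete the union of the resulting sets. These are at most $2r^2|J|/T\le\gamma|J|$ shapes. Let $J'$ be the rest. We apply Lemma~\ref{lem:split} to $J'$ and set $W^+:=W\cup S$. The cells with $J_i\neq\emptyset$ become the children.

The size of $J$ halves in each step, so the depth is at most $D$. Each step keeps at least a $(1-\gamma)^2\ge2^{-4\gamma}$ fraction of the shapes. Hence the leaves pack at least $2^{-4\gamma D}|\opt|/(2n_0)$ different shapes of $\opt$.

It remains to verify (E) at a node of depth $d$. Consider the system that consists of the type of $W^+$ and the fine constraints of the children. It is feasible, since $x^*$ satisfies it. Let $P$ be a path in this system between distinct $u,v\in W$ with no inner vertex in $W$, and let $h=h_J(u,v)$. By Theorem~\ref{thm:diff} it suffices to show that $P$ has length at least $c^x_{uv}$. By our choice of $c^x_{uv}$, this holds if the slack of $P$ is at least $2\theta^{D-d+1}h$.

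For a packing transition, $P$ is a $J$-walk with at most two arcs, so its slack is at least $h$. For a splitting transition, the inner vertices of $P$ lie in $S\subseteq J'$. Suppose that an arc $(u',v')$ of $P$ is a fine constraint of child $i$. Its slack is at least $\theta^{D-d}h_{J_i}(u',v')$, and we replace it by a $J_i$-walk of slack $h_{J_i}(u',v')$. As $J_i\subseteq J'$, these replacements turn $P$ into a $J'$-walk from $u$ to $v$. By Lemma~\ref{lem:chains} this walk has slack at least $h/T$. Therefore the slack of $P$ is at least $\theta^{D-d}h/T=2\theta^{D-d+1}h$.
\end{proof}

\section{Packing different items via linear programming}\label{sec:once}

A derivation with the largest number of packing transitions is easy to compute, but it may use the same item again and again. We handle this in the spirit of~\cite{BLR25}, by remembering a constant number of ancestors of each node.

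\begin{lem}\label{lem:lp}
Suppose that some derivation packs $V$ shapes, all of different items. In time $\size^{O_\gamma(1)}$ we can compute a derivation that packs at least $V/O_\gamma(n^\gamma\log n)$ different items.
\end{lem}

\begin{proof}
Let $t:=\lceil\gamma\log_rn\rceil$. The \emph{record} of a node consists of its depth, its state, and the list of the states of its proper ancestors whose depth is divisible by $t$. The list has length $O_\gamma(1)$, so there are polynomially many possible records. A record and a transition determine the records of the children. A record whose depth is divisible by $t$ is a \emph{checkpoint}. A record is \emph{below} a checkpoint $\sigma$ if it equals $\sigma$, or if its list begins with the list of $\sigma$ followed by the state of $\sigma$.

Our linear program has a variable $z_{\sigma,\tau}\ge0$ for each record $\sigma$ and each transition $\tau$ of its state. At depth $D$ we allow only transitions without children. Write $z_\sigma=\sum_\tau z_{\sigma,\tau}$. We maximize the sum of the variables of all packing transitions, subject to the following constraints.
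\begin{itemize}
\item The record of the root has $z_\sigma=1$. For any other record, $z_\sigma$ equals the sum of the $z_{\sigma',\tau'}$ over all pairs that have $\sigma$ as a child, counted with multiplicity.
\item For each checkpoint $\sigma$ and each item $i$, the variables of the transitions that pack $i$ at records below $\sigma$ sum to at most $z_\sigma$.
\end{itemize}
Counting occurrences in the assumed derivation gives a solution of value $V$. We compute an optimal solution $z$.

Now grow a random derivation. Each node with record $\sigma$ independently picks $\tau$ with probability $z_{\sigma,\tau}/z_\sigma$. The expected number of nodes with record $\sigma$ and transition $\tau$ is $z_{\sigma,\tau}$. So if $Y_i$ denotes the number of times that item $i$ is packed, then $\sum_i\mathbb{E}[Y_i]\ge V$.

Let $\mu_i(\sigma)$ be the expected number of times that $i$ is packed in the subtree of a node with record $\sigma$. If $\sigma$ is a checkpoint, then $z_\sigma\mu_i(\sigma)$ is the sum in the second constraint, so $\mu_i(\sigma)\le1$. From any node, each downward path reaches a checkpoint or a leaf within $t$ steps. Hence $\mu_i(\sigma)\le r^t$ for all records with $z_\sigma>0$.

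We count ordered pairs of distinct leaves that pack $i$ according to their lowest common ancestor. A node whose children have records $\sigma_1,\sigma_2,\dots$ contributes in expectation
\[
\sum_{j\ne j'}\mu_i(\sigma_j)\mu_i(\sigma_{j'})\le r^{t+1}\sum_j\mu_i(\sigma_j).
\]
The sum of $\mu_i$ over all nodes of one depth has expectation at most $\mathbb{E}[Y_i]$. Therefore $\mathbb{E}[Y_i^2]\le B\cdot\mathbb{E}[Y_i]$, where $B:=1+Dr^{t+1}=O_\gamma(n^\gamma\log n)$.

Let $\Phi:=\sum_i(2Y_i/B-Y_i^2/B^2)$. Each term is at most $1$ and vanishes if $Y_i=0$, so at least $\Phi$ different items are packed. Moreover $\mathbb{E}[\Phi]\ge V/B$. The first two moments of the number of copies of $i$ in a subtree can be computed for all records from the bottom up, and a derivation has at most $r^{D+1}=n^{O_\gamma(1)}$ nodes. Thus the method of conditional expectations finds a derivation with $\Phi\ge V/B$ in polynomial time.
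\end{proof}

Putting the pieces together gives our algorithm.

\begin{thm}\label{thm:alg}
For every $\eps>0$, weighted 2DK for rectilinear polygons, with or without rotations, has a deterministic $n^\eps$-approximation algorithm with running time $\size^{O_\eps(1)}$. \textsc{Bin Packing} and \textsc{Strip Packing} have $O(n^\eps)$-approximation algorithms with the same running time.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:lp} give the ratio $O_\gamma(n^{5\gamma}\log n)$ in the cardinality case. In the weighted case, for each profit value $p$ we run this algorithm on the items of profit at least $p$. If $p_1\ge p_2\ge\dots$ are the profits in an optimal solution, then $\max_jjp_j\ge(\sum_jp_j)/(1+\ln n)$. So we lose one more logarithmic factor. With $\gamma=\min\{\eps,1\}/6$ the ratio is at most $n^\eps$ unless $n=O_\eps(1)$. In the latter case we find an optimal solution by enumerating all sets of shapes and all their types.

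For \textsc{Bin Packing} we repeatedly fill one bin, using a $\rho$-approximation for the cardinality case with $\rho=n^{\eps/2}$. If $b$ bins suffice, each round packs at least a $1/(\rho b)$ fraction of the remaining items. So $O(\rho b\log n)$ bins are used. For \textsc{Strip Packing} we try all powers of two as the height of a bin, skipping those for which some item does not fit, and stack the resulting bins. For one of these heights, which is at most twice the optimum, a single bin suffices.
\end{proof}

\section{Matching lower bound via $k$-Sum}\label{sec:hard}

An instance of $k$-\textsc{Sum} consists of sets $S_1,\dots,S_k$, each with at most $m$ integers of absolute value at most $U$, where $k\ge3$ and $U\ge1$. A \emph{solution} is a choice of $s_i\in S_i$ with $s_1+\dots+s_k=0$. We will prove the following lemma in Sections~\ref{sec:construction}--\ref{sec:no}.

\begin{lem}\label{lem:gap}
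There is an absolute constant $C$ with the following property. Given an instance of $k$-\textsc{Sum} and an integer $L\ge1$, we can construct an integer $N=(nU)^{O(L)}$ and $n=k^L$ simple $x$-monotone rectilinear polygons, each with $O(n+Lm)$ vertices, such that:
\begin{enumerate}
\item If the instance has a solution, then all polygons can be packed into an $N\times N$ square by translations.
\item Otherwise, at most $C\cdot(A/N^2)\cdot(k-1)^L$ polygons can be packed into any convex set of area $A$. This holds even with arbitrary isometries and unlimited copies of each polygon.
\end{enumerate}
The construction takes time polynomial in $n$, $m$, and $\log U$.
\end{lem}

Let $\Gamma:=(k/(k-1))^L$, so that $\Gamma\ge e^{L/k}=n^{1/(k\ln k)}$. Consider a $\rho$-approximation algorithm for cardinality 2DK, \textsc{Bin Packing}, \textsc{Strip Packing}, or \textsc{Minimum-Area Container}. We allow it to use arbitrary isometries, and to enlarge the sides of the knapsack, the bins, or the strip by a factor $\rho$. In case~1 it packs at least $n/\rho$ items into one convex set of area at most $\rho^2N^2$. If
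\begin{equation}\label{eq:gap}
\Gamma>C\rho^3,
\end{equation}
this is impossible in case~2. The objective value then tells us whether the instance has a solution. The next two theorems therefore hold for all four problems, for $x$-monotone rectilinear polygons, and for algorithms with these additional powers.

\begin{thm}\label{thm:w1}
Let $\rho,f:\mathbb{N}\to\mathbb{N}$ be computable with $\rho(n)=n^{o(1)}$. Unless $\mathsf{FPT}=\mathsf{W[1]}$, there is no $\rho(n)$-approximation algorithm with running time $f(n)\cdot\size^{O(1)}$.
\end{thm}

\begin{proof}
Given $k$, search for the smallest $L$ for which \eqref{eq:gap} holds with $\rho=\rho(k^L)$. It exists because $\rho(n)=n^{o(1)}$. Then $n$ is a computable function of $k$. So the algorithm would solve $k$-\textsc{Sum} in FPT time, and this problem is $\mathsf{W[1]}$-hard (Lemma~\ref{lem:ksum}).
\end{proof}

\begin{thm}\label{thm:eth}
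Assume ETH. There is $c>0$ such that for every sufficiently small $\eps>0$, no $n^\eps$-approximation algorithm has running time $O(\size^{c/(\eps\log(1/\eps))})$. In particular, no polynomial-time algorithm has ratio $n^{o(1)}$. Moreover, no constant ratio can be achieved in time $\size^{o(\log\size/\log\log\size)}$.
\end{thm}

\begin{proof}
Take a \textsc{Subset Sum} instance with $q$ numbers as in Lemma~\ref{lem:ksum}, and divide the numbers evenly into $k$ groups. Let $S_i$ be the set of subset sums of group $i$, and subtract the target from each element of $S_k$. This is an equivalent $k$-\textsc{Sum} instance with $m=2^{\lceil q/k\rceil}$ and $U=2^{O(q)}$.

For the first claim, let $k$ be the largest integer with $k\ln k\le1/(4\eps)$, and let $L=\lceil\log_km\rceil$. Then $m\le n\le km$. For large $q$ we have $\size\le n^3$ and $\Gamma\ge n^{4\eps}>Cn^{3\eps}$. An $n^\eps$-approximation in time $O(\size^t)$ thus solves \textsc{Subset Sum} in time $2^{O((t+1)q/k)}$. By Lemma~\ref{lem:ksum}, $t+1=\Omega(k)=\Omega(1/(\eps\log(1/\eps)))$.

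For a constant ratio $\rho$, let $k=\lceil\sqrt{q/\log q}\rceil$ and $L=\lceil k\ln(2C\rho^3)\rceil$. Then \eqref{eq:gap} holds and $\log\size=O(\sqrt{q\log q})$. The stated running time would be $2^{o(q)}$.
\end{proof}

\begin{cor}\label{cor:qptas}
Consider 2DK for rectilinear polygons with unlimited copies of each item and with $N\le2^{\log^3\size}$. This problem has a QPTAS. Assuming ETH, it has no polynomial-time $n^{o(1)}$-approximation.
\end{cor}

\begin{proof}
List the placements of all shapes at all integral positions inside $K$. There are quasi-polynomially many. By Section~\ref{sec:prelim} we are looking for a most profitable set of pairwise disjoint ones, so Theorem~\ref{thm:ahw} applies. For the lower bound, the instances used for the first claim of Theorem~\ref{thm:eth} have $\log N=O(k\log^2n)$ with constant $k$, and Lemma~\ref{lem:gap} allows copies.
\end{proof}

\subsection{Construction of the items}\label{sec:construction}

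The items are the words $u=u_1\dots u_L$ over $\{1,\dots,k\}$. Let $\rk(u)\in\{1,\dots,n\}$ be the rank of $u$ in lexicographic order. For a word $z$, let $I(z)$ be the set of items with prefix $z$.

\paragraph{Locks.}
A \emph{lock} is a triple $(I^-,I^+,\Delta)$ of two sets of items and a set of integers. For each $\ell\in\{1,\dots,L\}$, each word $z$ of length $\ell-1$ has $k$ locks of \emph{level} $\ell$. These are the \emph{chain locks} $(I(zi),I(z(i+1)),S_i)$ for $1\le i<k$, and the \emph{closing lock} $(I(z1),I(zk),-S_k)$.

We define a sequence $\Lambda(z)$ recursively. It is empty if $z$ has length $L$. Otherwise it consists of
\[
\text{the chain locks of }z,\quad\Lambda(z2),\dots,\Lambda(z(k-1)),\quad\text{the closing lock of }z,\quad\Lambda(z1),\ \Lambda(zk).
\]
The sequence of the empty word contains all locks. We number them $1,\dots,Q$ in this order, and note that $Q\le2n$. Let $e(u)$ be the number of the last lock that contains $u$. We call $u$ \emph{alive} at $0,1,\dots,e(u)$.

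\begin{lem}\label{lem:alive}
No item that is alive at a lock $(I^-,I^+,\Delta)$ has its rank strictly between $I^-$ and $I^+$.
\end{lem}

\begin{proof}
Only the closing lock of a word $z$ has items in between, namely those of $I(zi)$ with $1<i<k$. The chain locks of $z$ and the locks in $\Lambda(zi)$ come before it. Every other lock that contains such an item belongs to a proper prefix $z'$ of $z$. The chain locks of $z'$ precede $\Lambda(z)$. The closing lock of $z'$ contains the item only if $z$ begins with $z'1$ or $z'k$, and then it precedes $\Lambda(z)$ as well.
\end{proof}

\paragraph{Scales and zones.}
Define
\[
g_L=4,\qquad w_\ell=100kn\,g_\ell\quad(0\le\ell\le L),\qquad g_{\ell-1}=10kU\,w_\ell\quad(1\le\ell\le L),
\]
and let $H=2Qw_0$ and $N=4H$. \emph{Zone} $0$ is the interval $[-H,H]$, with center $X_0=0$. For $q=1,\dots,Q$, zone $q$ is $[X_q-w_0,X_q+w_0]$, with center $X_q=H+(2q-1)w_0$.

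\paragraph{Bumps.}
In each zone $q\le e(u)$ we give item $u$ some closed intervals, called \emph{bumps} (see Figure~\ref{fig:lock}). We write $a\pm b$ for $[a-b,a+b]$. In zone $0$, every item $u$ has the \emph{cap} $X_0\pm\rk(u)g_0$. Now let $q\ge1$, and let lock $q$ be $(I^-,I^+,\Delta)$, of level $\ell$.
\begin{itemize}
\item If $u$ precedes $I^-$, it has no bump in zone $q$.
\item If $u\in I^-$, it has the \emph{needle} $X_q\pm\rk(u)g_\ell$.
\item If $u\in I^+$, it has the \emph{slot} $(X_q-dw_\ell)\pm\rk(u)g_\ell$ for each $d\in\Delta$.
\item If $u$ comes after $I^+$, it has the \emph{cap} $X_q\pm\rk(u)g_0$.
\end{itemize}
Since $ng_\ell\le w_\ell/300$ and $(U+1)w_\ell\le g_0$, all bumps of $u$ in zone $q$ lie in $X_q\pm\rk(u)g_0$. The bumps of $u$ and the gaps between them all have length more than $2$.

The \emph{spine} $\pi_u$ is the rectilinear path that runs from $(-H,0)$ to the right end of zone $e(u)$, at height $H$ over the bumps of $u$ and at height $0$ elsewhere. Its vertical segments are the \emph{sides} of the bumps. The polygon of $u$ is $\pi_u+[-1,1]^2$, a corridor of width $2$. It is simple, $x$-monotone, and rectilinear, and it has $O(n+Lm)$ vertices.

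\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.6,yscale=.55,thick]
\draw[gray] (0,0)--(16,0);
\draw[red] (0,.3)--(10.8,.3)--(10.8,3.3)--(11.2,3.3)--(11.2,.3)--(16,.3);
\draw[blue] (0,.6)--(3.5,.6)--(3.5,3.6)--(4.5,3.6)--(4.5,.6)--(6.5,.6)--(6.5,3.6)--(7.5,3.6)--(7.5,.6)--(10.5,.6)--(10.5,3.6)--(11.5,3.6)--(11.5,.6)--(16,.6);
\draw[gray] (0,.9)--(2,.9)--(2,3.9)--(14,3.9)--(14,.9)--(16,.9);
\end{tikzpicture}
\caption{\label{fig:lock}Four spines in the zone of a lock. From bottom to top: no bump, a needle, three slots, and a cap. The needle must enter one of the slots.}
\end{figure}

\subsection{Packing all items}

We prove part~1 of Lemma~\ref{lem:gap}. Let $s_1,\dots,s_k$ be a solution, and let $\sigma_i=s_1+\dots+s_{i-1}$. Then $\sigma_{i+1}-\sigma_i\in S_i$ and $\sigma_k-\sigma_1\in-S_k$. For $0\le\ell\le L$ let $\tau_\ell(u)=\sum_{j>\ell}\sigma_{u_j}w_j$. We have $|\sigma_i|\le kU$, and each $w_j$ is at least twice the next. Hence
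\begin{equation}\label{eq:tail}
|\tau_\ell(u)|\le g_\ell/5 .
\end{equation}
We translate $u$ by $(\tau_0(u),\,2\,\rk(u))$. All polygons then lie in a square of side $4H=N$.

Let $\rk(u)<\rk(v)$, and consider a bump of $u$ in a zone $q$ at which $v$ is alive. We claim that after the translation, some bump of $v$ contains it with a margin of at least $2$ at both ends. By Lemma~\ref{lem:alive} there are three cases, where $\ell$ is the level of lock $q$.
\begin{itemize}
\item Item $v$ has a cap. We compare it with the interval $X_q\pm\rk(u)g_0$, which contains the bump of $u$. In this case we set $\ell=0$.
\item Both items are in $I^-$, or both are in $I^+$. We compare the two needles, or the two slots for the same $d$. The first $\ell$ letters of $u$ and $v$ agree.
\item We have $u\in I^-$ and $v\in I^+$. Then $\tau_0(v)-\tau_0(u)=dw_\ell+\tau_\ell(v)-\tau_\ell(u)$ for some $d\in\Delta$. We compare the needle with the slot for $d$.
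\end{itemize}
In each case the translated centers differ by $|\tau_\ell(v)-\tau_\ell(u)|\le2g_\ell/5$, and the half-width for $v$ is larger by at least $g_\ell$. The margin is therefore at least $3g_\ell/5>2$.

Now take points $p$ and $p'$ on the translated spines of $u$ and $v$ whose $x$-coordinates differ by less than $2$. If $p$ has height $2\,\rk(u)$, then $p'$ is higher by at least $2$. Otherwise $p$ lies over a bump of $u$ in some zone $q$. Item $v$ is alive at $q$, as otherwise its spine would end far to the left of $p$ by \eqref{eq:tail}. By the claim, $p'$ lies on top of a bump of $v$, so again it is higher than $p$ by at least $2$. Thus the spines have $\ell_\infty$-distance at least $2$, and the polygons do not overlap.

\subsection{Packings with arbitrary rotations}\label{sec:no}

We prove part~2 of Lemma~\ref{lem:gap}. Consider a packing in which each placed item $u$ is moved by an isometry $\varphi_u$. Several placed items may be copies of the same polygon. The placed spines are pairwise disjoint, since they lie in the interiors of the polygons.

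Before being moved, all spines lie in $\Omega=[-2H,2H]^2$. We call $u$ and $v$ \emph{aligned} if $|\varphi_u(p)-\varphi_v(p)|\le H/10$ for all $p\in\Omega$. For aligned items we look at $u$ in the coordinates of $v$, that is, we apply $\psi_{uv}=\varphi_v^{-1}\circ\varphi_u$. This map moves each point of $\Omega$ by at most $H/10$. In particular, both diagonal entries of its matrix are positive. Write $x(p)$ and $y(p)$ for the coordinates of $p$, and define the \emph{drift} $f_{uv}(p)=x(\psi_{uv}(p))-x(p)$. For translations the drift is a constant. In general it is almost constant once a single side is held in place.

\begin{lem}\label{lem:drift}
Let $u,v$ be aligned, $|a|\le2H$, and $b\in\mathbb{R}$. If $|f_{uv}-b|\le\eta$ at $(a,H/4)$ and at $(a,3H/4)$, then $|f_{uv}-b|\le30\eta$ on $\Omega$.
\end{lem}

\begin{proof}
We have $f_{uv}(x,y)=(\alpha-1)x+\beta y+\mathrm{const}$, where $\alpha^2+\beta^2=1$ and $\alpha>0$. The assumption gives $|\beta|\le4\eta/H$. Also $|\alpha-1|\le|\beta|$. Every point of $\Omega$ has $\ell_1$-distance at most $7H$ from $(a,H/4)$, so the deviation is at most $\eta+28\eta$.
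\end{proof}

The \emph{strip} of $v$ is the open vertical strip between the endpoints of $\pi_v$. Let $B_v$ be the part of this strip strictly below $\pi_v$. We use two facts.
\begin{itemize}
\item[(a)] A connected subset of the strip that avoids $\pi_v$ and meets $B_v$ is contained in $B_v$.
\item[(b)] Suppose that $\psi_{uv}$ maps a side $\{a\}\times[0,H]$ of $\pi_u$ into $B_v$. Then the image of $\{a\}\times[H/4,3H/4]$ lies over the interior of a single bump of $v$, and it crosses the line $y=H/2$.
\end{itemize}
Fact (b) holds because this image is connected and has positive height everywhere, with one endpoint below height $H/2$ and one above it. The \emph{core} of a spine is its part with $|x|\le0.8H$.

\begin{lem}\label{lem:order}
Let $u,v$ be two aligned placed items with $\rk(u)\le\rk(v)$. Then $\rk(u)<\rk(v)$, the map $\psi_{uv}$ sends the core of $\pi_u$ into $B_v$, and $|f_{uv}|\le60ng_0$ on $\Omega$.
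\end{lem}

\begin{proof}
Say that $u$ is \emph{under} $v$ if $\psi_{uv}$ maps the core of $\pi_u$ into $B_v$. By (a) it suffices that one point of the core is mapped there.

We first show that one of the two items is under the other. Let $p=(-H/2,0)$ and $p'=\psi_{vu}(p)$. Both spines contain $[-0.8H,-0.2H]\times\{0\}$, so $y(p')\ne0$. If $y(p')<0$, then $v$ is under $u$. Otherwise let $p''=(x(p'),0)$, which lies on the core of $\pi_u$. It is vertically below $p'$, and $\psi_{uv}(p')=p$. Since the second diagonal entry of $\psi_{uv}$ is positive, $\psi_{uv}(p'')$ has negative height. So $u$ is under $v$.

Suppose that $u$ is under $v$, and apply (b) to the two sides of the cap of $u$ in zone $0$. Their images cross the line $y=H/2$ over the interior of the cap of $v$ in zone $0$, which has width $2\,\rk(v)g_0$. The two crossing points lie on parallel lines at distance $2\,\rk(u)g_0$. Hence $\rk(u)<\rk(v)$. By symmetry, $v$ cannot be under $u$. Finally, Lemma~\ref{lem:drift} applies to either side with $b=0$ and $\eta=2ng_0$.
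\end{proof}

\begin{lem}\label{lem:lock}
Let $(I^-,I^+,\Delta)$ be a lock of level $\ell$, and let $u\in I^-$ and $v\in I^+$ be aligned. Then there is $d\in\Delta$ such that $|f_{uv}+dw_\ell|\le60ng_\ell$ on $\Omega$.
\end{lem}

\begin{proof}
Let $q$ be the number of the lock, and consider the part of $\pi_u$ with $-0.8H\le x\le X_q+ng_0$. The drift is at most $60ng_0$ in absolute value, and $\pi_v$ extends at least to $X_q+w_0$. So the image of this part lies in the strip of $v$. By Lemma~\ref{lem:order} and (a), it lies in $B_v$. We apply (b) to a side of the needle of $u$ in zone $q$. The resulting bump of $v$ comes within $61ng_0<w_0$ of $X_q$. Hence it is the slot in zone $q$ for some $d\in\Delta$. Now Lemma~\ref{lem:drift} applies with $b=-dw_\ell$ and $\eta=2ng_\ell$.
\end{proof}

\begin{lem}\label{lem:aligned}
If the instance has no solution, then at most $(k-1)^L$ placed items are pairwise aligned.
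\end{lem}

\begin{proof}
By Lemma~\ref{lem:order}, pairwise aligned items are different words. It suffices to show that for each word $z$ of length $\ell-1<L$, they miss at least one of the sets $I(z1),\dots,I(zk)$.

Suppose instead that they include items $v_i\in I(zi)$ for all $i$. Let $p_i=\psi_{v_1v_i}(0,0)$, which lies in $\Omega$. Then $p_{i+1}=\psi_{v_iv_{i+1}}(p_i)$, and therefore
\[
\sum_{i=1}^{k-1}f_{v_iv_{i+1}}(p_i)=x(p_k)=f_{v_1v_k}(0,0).
\]
We apply Lemma~\ref{lem:lock} to the $k$ locks of $z$. Up to an error of $60ng_\ell$ each, the $i$-th term on the left is $-s_iw_\ell$ with $s_i\in S_i$, and the right-hand side is $s_kw_\ell$ with $s_k\in S_k$. Hence $|s_1+\dots+s_k|\cdot w_\ell\le60kng_\ell<w_\ell$. So $s_1+\dots+s_k=0$, a contradiction.
\end{proof}

Finally, suppose that the packing lies in a convex set of area $A$. Each spine contains the points $(-H,0)$, $(H,0)$, and $(0,H)$. So for each placed item $u$, the convex set contains a triangle of area $H^2$ within distance $H$ of the \emph{reference point} $\varphi_u(0,0)$. Choose a maximal set of placed items whose reference points have pairwise distances greater than $2H$. Their triangles are disjoint, so there are at most $A/H^2=16A/N^2$ of them. The disks of radius $2H$ around their reference points contain all reference points.

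We divide each disk into $O(1)$ parts of diameter at most $H/20$. We also divide the orthogonal $2\times2$ matrices into $O(1)$ classes of diameter at most $1/60$ in the operator norm. Every point of $\Omega$ has norm at most $3H$. So two items are aligned if their reference points lie in the same part and their matrices lie in the same class. Thus the packing splits into $O(A/N^2)$ sets of pairwise aligned items. Together with Lemma~\ref{lem:aligned}, this proves Lemma~\ref{lem:gap}.

\begin{thebibliography}{99}
\small
\bibitem{ALW14} A.~Abboud, K.~Lewi, and R.~Williams. Losing weight by gaining edges. In \emph{ESA}, 2014.
\bibitem{Stars26} M.~Abrahamsen, J.~Conradi, A.~Khan, J.~Stade, S.~Wong, S.~Yan, and H.~Zhang. Stacking stars: Minimum-area packing with and without rotation. arXiv:2611.07100, 2026.
\bibitem{AHW19} A.~Adamaszek, S.~Har-Peled, and A.~Wiese. Approximation schemes for independent set and sparse subsets of polygons. \emph{J. ACM}, 66(4), 2019.
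\bibitem{AW15} A.~Adamaszek and A.~Wiese. A quasi-PTAS for the two-dimensional geometric knapsack problem. In \emph{SODA}, 2015.
\bibitem{ABK17} H.~Alt, M.~de Berg, and C.~Knauer. Approximating minimum-area rectangular and convex containers for packing convex polygons. \emph{J. Comput. Geom.}, 8(1), 2017.
\bibitem{BLR25} \'E.~Bamas, S.~Li, and L.~Rohwedder. Randomized rounding over dynamic programs. Preprint, 2025.
\bibitem{BH01} G.~Barequet and S.~Har-Peled. Polygon containment and translational min-Hausdorff-distance between segment sets are 3SUM-hard. \emph{Int. J. Comput. Geom. Appl.}, 11(4), 2001.
\bibitem{CCC99} M.~Charikar, C.~Chekuri, T.~Cheung, Z.~Dai, A.~Goel, S.~Guha, and M.~Li. Approximation algorithms for directed Steiner problems. \emph{J. Algorithms}, 33(1), 1999.
\bibitem{CKN17} J.~Chuzhoy, D.~H.~K. Kim, and R.~Nimavat. New hardness results for routing on disjoint paths. In \emph{STOC}, 2017.
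\bibitem{CLRS} T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein. \emph{Introduction to Algorithms}. MIT Press, 3rd edition, 2009.
\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{SHOP} S.~P. Fekete, P.~Keldenich, D.~Krupke, and S.~Schirra. Maximum polygon packing: The CG:SHOP Challenge 2024. arXiv:2403.16203, 2024.
\bibitem{FP11} J.~Fox and J.~Pach. Computing the independence number of intersection graphs. In \emph{SODA}, 2011.
\bibitem{GGHIKW17} W.~G\'alvez, F.~Grandoni, S.~Heydrich, S.~Ingala, A.~Khan, and A.~Wiese. Approximating geometric knapsack via L-packings. In \emph{FOCS}, 2017.
\bibitem{GGKRW21} W.~G\'alvez, F.~Grandoni, A.~Khan, D.~Ram\'irez-Romero, and A.~Wiese. Improved approximation algorithms for 2-dimensional knapsack: Packing into multiple L-shapes, spirals, and more. In \emph{SoCG}, 2021.
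\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GHK26} T.~Gerlach, B.~Hennies, and L.~Kleist. Online packing of orthogonal polygons. arXiv:2603.22098, 2026.
\bibitem{GKW19} F.~Grandoni, S.~Kratsch, and A.~Wiese. Parameterized approximation schemes for independent set of rectangles and geometric knapsack. In \emph{ESA}, 2019.
\bibitem{HW87} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.
\bibitem{KKW26} D.~Kar, A.~Khan, and A.~Wiese. Approximation schemes and structural barriers for the two-dimensional knapsack problem with rotations. arXiv:2603.23970, 2026.
\bibitem{KN22} M.~K\"unnemann and A.~Nusser. Polygon placement revisited: (Degree of freedom + 1)-SUM hardness and an improvement via offline dynamic rectangle union. In \emph{SODA}, 2022.
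\bibitem{LTWYC90} J.~Y.-T. Leung, T.~W. Tam, C.~S. Wong, G.~H. Young, and F.~Y.~L. Chin. Packing squares into a square. \emph{J. Parallel Distrib. Comput.}, 10(3), 1990.
\bibitem{MW20} A.~Merino and A.~Wiese. On the two-dimensional knapsack problem for convex polygons. In \emph{ICALP}, 2020.
\bibitem{SDM26} L.~de Oliveira Silva, E.~Dell'Arriva, and F.~K. Miyazawa. Geometric bin packing beyond convexity: Approximation schemes without augmentation. arXiv:2611.04829, 2026.
\bibitem{PW10} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. In \emph{SODA}, 2010.
\end{thebibliography}

\appendix

\section{Known tools}

\begin{thm}[\cite{HW87}]\label{thm:net}
Consider a set system of constant VC-dimension on a finite set $J$, and let $0<\eta\le1/2$. Some $O(\eta^{-1}\log\eta^{-1})$ elements of $J$ hit every set that has more than $\eta|J|$ elements.
\end{thm}

\begin{thm}[see \cite{Cygan}]\label{thm:tw}
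A planar graph with $r$ vertices has treewidth $O(\sqrt r)$. In a graph of treewidth $\tau$ with nonnegative vertex weights, and for any $c\ge1$, one can delete $O(c(\tau+1))$ vertices so that each remaining component has at most a $1/c$ fraction of the total weight.
\end{thm}

\begin{thm}[see \cite{CLRS}]\label{thm:diff}
Consider a feasible system of constraints $x_v-x_u\le b$, viewed as arcs from $u$ to $v$ of length $b$. An assignment to a subset $W$ of the variables extends to a solution exactly if $x_v-x_u\le\mathrm{dist}(u,v)$ for all $u,v\in W$.
\end{thm}

In our systems all distances are finite, and $x_v:=\min_{u\in W}(x_u+\mathrm{dist}(u,v))$ is such an extension.

\begin{thm}[\cite{AHW19}]\label{thm:ahw}
Given weighted simple polygons in the plane with $M$ vertices in total, one can compute a $(1+\eps)$-approximation to the maximum weight set of pairwise disjoint polygons in time $M^{\mathrm{poly}(\log M,1/\eps)}$.
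\end{thm}

\section{Hardness of the source problems}

The following facts are known~\cite{ALW14,PW10}. We include the short proofs for the forms that we use.

\begin{lem}\label{lem:ksum}
The problem $k$-\textsc{Sum} is $\mathsf{W[1]}$-hard with parameter $k$. Assuming ETH, there is $\kappa>0$ such that \textsc{Subset Sum} with $q$ numbers and a target, all at most $4^q$, cannot be solved in time $O(2^{\kappa q})$.
\end{lem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}~\cite{Cygan} with $c\ge2$ colors and vertices $1,\dots,\nu$. Assign a different power $\nu_{ab}$ of $\nu$ to each ordered pair $(a,b)$ of distinct colors. For each color $a$, form the set of the numbers $v\sum_{b\ne a}\nu_{ab}$, where $v$ has color $a$. For each pair $a<b$, form the set of the numbers $-v\nu_{ab}-v'\nu_{ba}$, where $vv'$ is an edge with endpoints of colors $a$ and $b$. In any selection of one number per set, the coefficient of $\nu_{ab}$ is a difference of two vertices, so its absolute value is less than $\nu$. Hence the sum vanishes exactly if all coefficients do, that is, if the selected edges join the selected vertices. Here $k=c+\binom c2$.

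By the sparsification lemma~\cite{IPZ01}, ETH implies that \textsc{3-Sat} with $a$ variables and $b$ clauses has no $O(2^{\kappa'(a+b)})$ time algorithm, for some $\kappa'>0$. The textbook reduction to \textsc{Subset Sum}~\cite{CLRS} produces $q=2(a+b)$ numbers and a target, each with at most $a+b$ decimal digits.
\end{proof}

\end{document}
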